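\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,algorithm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{assumption}{Assumption}

\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\cU}{\mathcal U}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newcommand{\FDR}{\operatorname{FDR}}
\newcommand{\FDP}{\operatorname{FDP}}
\newcommand{\Fb}{\overline{\FDP}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\rank}{\operatorname{rank}}
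\newcommand{\col}{\operatorname{col}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tn}[1]{{\vert\kern-0.25ex\vert\kern-0.25ex\vert #1\vert\kern-0.25ex\vert\kern-0.25ex\vert}}

\title{Controlling the False Discovery Rate of Any Subspace Estimator\\ with Missing and Heterogeneous Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
D\'iaz and Chandrasekaran showed how to control, asymptotically, a geometric false discovery rate (FDR) for the principal subspaces of a fully observed low-rank matrix under an invariance assumption. They asked for finite-sample guarantees and for methods that handle partial observations. We give a procedure that provides both, and that can be applied to any subspace estimator. It requires independent entries and upper bounds $a$ on their absolute means and $\sigma^2$ on their variances. Entries may be missing, heteroscedastic or heavy-tailed, and the signal may have any rank and condition number. The FDR is controlled at every matrix size $d$. If $a=o(\sigma)$ and a mild tail condition holds, the procedure holds out a vanishing fraction of the entries and asymptotically matches an oracle that knows the true subspace, for every signal whose nonzero singular values are at least a constant times the noise level $\sigma\sqrt d$. This covers matrix completion and networks with a bounded average number of observations per row. We prove that the condition $a=o(\sigma)$ is necessary. When $a/\sigma$ is polynomially small, we show that the weakest signal for which the oracle can be matched has strength $\sigma\sqrt d/\log d$, up to a factor of $\log\log d$.
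\end{abstract}

\section{Introduction}\label{sec:intro}

The false discovery rate of Benjamini and Hochberg \cite{BH} is the expected fraction of reported findings that are spurious. When the finding is a subspace, the natural measure of error is how much of it lies outside the true subspace. Let $X\in\R^{n\times m}$ be a data matrix with mean $A$, and let $\cU$ be the column space of $A$. Following Taeb, Shah and Chandrasekaran \cite{TSC}, define the false discovery proportion of a subspace $\cS\subset\R^n$ and the false discovery rate of an estimator $\widehat\cS$ by
\begin{equation}\label{eq:fdr}
\FDP(\cS)=\frac{\tr(P_{\cS}P_{\cU^\perp})}{\max\{\dim\cS,1\}},\qquad \FDR(\widehat\cS)=\EE\,\FDP(\widehat\cS).
\end{equation}
The task is to report a subspace of large dimension subject to $\FDR\le\alpha$.

D\'iaz and Chandrasekaran \cite{DC} solved this problem for principal components analysis (PCA) in the large-matrix limit. They assume that $A$ has fixed rank, that all entries are observed, that the signal or the noise is orthogonally invariant, and that the noise has no outlying eigenvalues. Random matrix theory then expresses the limiting FDR through the spectrum of $X$. Among the problems they leave open are non-asymptotic control and control under partial observations, as in matrix completion.

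These problems cannot be solved in general by reading the spectrum. If $A=0$ and one row of $X$ is much noisier than the others, then $X$ has an isolated singular value whose singular vector is entirely false. Rows with many observed entries have the same effect in a sparsely sampled matrix. In such settings one also wants to replace PCA by better estimators, and each of them would need its own overlap formula.

We take the estimator as given and ask whether its FDP can be certified from the data. A \emph{base estimator} is any algorithm that returns a list of candidate subspaces, such as the leading singular subspaces of a completed matrix. An oracle that knows $\cU$ would choose the largest candidate with FDP at most $\alpha$. Our goal is to control the FDR at every size and to do asymptotically as well as this oracle.

\subsection{Our Contributions}

Let $Q$ be an orthonormal basis of $\cS$, rescaled so that $\|Q\|_F=1$. Our starting point is the identity
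\begin{equation}\label{eq:dual}
\FDP(\cS)=\min_W\|Q-AW\|_F^2 .
\end{equation}
Every matrix $W$ therefore gives an upper bound on the FDP, whatever the rank of $A$. We call $W$ a \emph{witness}. For a given witness, the right side is a quadratic function of $A$, and two small sets of held-out entries suffice to estimate it. Algorithm~\ref{alg:main} turns this estimate into a confidence bound.

\begin{algorithm}[h]
\caption{FDR control for an arbitrary base estimator}\label{alg:main}
\textbf{Input}: Data $X$, level $\alpha$, bounds $a,\sigma$, a base estimator with $K$ outputs, and parameters $\varepsilon,\delta\in(0,\frac12]$ and $t\in\mathbb N$. Put $d=\max\{n,m\}$, $L=2t+2$ and $\gamma=\varepsilon/L$.\\[2pt]
\textbf{Step 1} Independently assign each position $(i,j)$ to the fold $F_0$ with probability $1-\varepsilon$ and to each of $F_1,\dots,F_L$ with probability $\gamma$. For $l\ge1$ set $Y_l=\gamma^{-1}X\circ\one_{F_l}$.\\
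\textbf{Step 2} Run the base estimator on the entries in $F_0$ to get nonzero subspaces $\cS_1,\dots,\cS_K$. Let $Q_j$ be an orthonormal basis of $\cS_j$, rescaled so that $\|Q_j\|_F=1$.\\
\textbf{Step 3} Compute witnesses $W_1,\dots,W_K$ from the folds $F_0,\dots,F_{L-2}$, e.g., by Algorithm~\ref{alg:witness}.\\
\textbf{Step 4} With $\tau=\sqrt2\,\sigma/\gamma$, $\ \beta=(2a/\gamma)\sqrt{5d+\log(L/\delta)}$ and $\kappa=\sqrt{K/\delta}$, compute
\begin{gather*}
T_j=\ip{Q_j-Y_{L-1}W_j}{Q_j-Y_LW_j},\qquad g_j=(\beta+\kappa\tau)\|W_j\|_F,\qquad h_j=\kappa\sqrt n\,\tau^2\|W_j\|_F^2,\\
\Fb_j=\Big(g_j+\sqrt{(T_j+2g_j^2+h_j)_+}\Big)^2 .
\end{gather*}
\textbf{Step 5} Output a largest candidate $\widehat\cS$ among those with $\Fb_j\le\alpha-2\delta$, or $\{0\}$ if there is none.
\end{algorithm}

The main difficulty is to find a witness that nearly attains the minimum in \eqref{eq:dual}. The minimizer is $A^+Q$, and near the noise level it cannot be estimated consistently. Some components of $A$ may be invisible to PCA and still contribute to the overlap of $\cS$ with $\cU$. However, we only need $AW$ to be accurate. The error in $W$ may be much larger than $A^+Q$ itself, provided that it is spread over all directions, because $A$ then annihilates almost all of it. Algorithm~\ref{alg:witness} exploits this. It runs an accelerated least-squares iteration with fresh folds at each step. A rough pilot estimate of $A$ serves as a preconditioner and removes all dependence on the size of the strongest components.

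\begin{algorithm}[h]
\caption{\textsc{Witness}}\label{alg:witness}
\textbf{Input}: A basis $Q$, matrices $Y_1,\dots,Y_{2t}$, a pilot matrix $B$ computed from $F_0$, and $\rho>0$.\\[2pt]
\textbf{Step 1} Set $M=(2B^\top B+2\rho^2I)^{-1}$ and $Z_{-1}=Z_0=0$.\\
\textbf{Step 2} For $s=0,\dots,t-1$ compute
\[
Z_{s+1}=2Z_s-Z_{s-1}+4MY_{2s+1}^\top\big((2s+1)Q-Y_{2s+2}Z_s\big).
\]
\textbf{Step 3} Output $W=Z_t/(2t+1)$.
\end{algorithm}

We prove three main results for matrices with independent entries whose means are at most $a$ in absolute value and whose variances are at most $\sigma^2$.
\begin{enumerate}
\item The FDR is at most $\alpha$ for every size, every signal and every base estimator (Theorem~\ref{thm:valid}).
\item If $a=o(\sigma)$ and a mild tail condition holds, the procedure asymptotically matches the oracle, even for signals somewhat below the noise level $\sigma\sqrt d$ (Theorem~\ref{thm:power}). No condition on rank, spectral gaps or condition number is needed. In matrix completion, it follows that FDR control costs only a factor $1+o(1)$ in the sampling rate, relative to any estimator (Corollary~\ref{cor:mc}).
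\item The condition $a=o(\sigma)$ is necessary. For polynomially small $a/\sigma$, the signal strength that we require is optimal up to a factor of $\log\log d$ (Theorem~\ref{thm:lower}).
\end{enumerate}

\paragraph{Outline.} Section~\ref{sec:ass} sets up the model. Section~\ref{sec:main} states the results and applies them to matrix completion, networks and PCA. Section~\ref{sec:samples} treats independent samples with dependent entries. Section~\ref{sec:proofs} contains the proofs, and Section~\ref{sec:future} lists what remains open.

\subsection{Related Work}

\paragraph{False discoveries in low-rank estimation.} The criterion \eqref{eq:fdr} comes from \cite{TSC}, where a form of stability selection is used to bound the expected numerator. The procedure of \cite{DC} controls the ratio asymptotically, using the limit formulas of \cite{BGN}. It needs no variance bound and allows invariant noise with correlated entries, which our single-matrix model does not cover. We know of no earlier method that controls \eqref{eq:fdr} at a prescribed level with missing entries or arbitrary entrywise variances. Selecting from simultaneous FDP bounds is a familiar idea in multiple testing \cite{GS}.

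\paragraph{Inference for low-rank matrices.} The tests in \cite{CTT} concern the rank under Gaussian noise. Confidence regions for subspaces under heteroscedastic noise and missing data are developed in \cite{YCF}, for a specific estimator and signals well above the noise level. Confidence sets for the whole matrix in matrix completion are studied in \cite{CKLN}, where products of independent observations are used to estimate a squared error without bias. Our statistic $T_j$ is of that type.

\paragraph{Holding out entries.} Cross-validation for matrices and networks appears in \cite{OP,LLZ}. Closest to our work, Chen, Roch, Rohe and Yu \cite{CRRY} split positions at random and give an asymptotic test of $q^\top Aq=0$ for a sample eigenvector $q$. This detects that $q$ carries some signal, but it does not determine what fraction of $q$ lies in $\cU$.

\paragraph{Polynomial methods.} Kong and Valiant \cite{KV} estimate the residual variance of a regression with unknown covariance by combining polynomial approximation with unbiased moment estimates, and they prove lower bounds by moment matching. We owe this strategy to them and to Wu and Yang \cite{WY}. The error bound in \cite{KV} is for identically distributed rows and scales with the largest eigenvalue of the covariance. Here the entries are not identically distributed, the bound must be valid for every $A$, and $\|A\|$ may exceed the noise level by a power of $d$. Without noise and preconditioning, Algorithm~\ref{alg:witness} is a classical accelerated Landweber iteration \cite{Hanke}.

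\subsection{Notation}
We write $\|\cdot\|$ for the operator norm, $\ip{\cdot}{\cdot}$ for the trace inner product, $\circ$ for the entrywise product, and $s_i(\cdot)$ for the $i$th largest singular value. Throughout, $d=\max\{n,m\}$. For $\eta>0$, let $\cU_\eta$ be the span of the left singular vectors of $A$ with singular value at least $\eta$, and define $\FDP_\eta$ as in \eqref{eq:fdr} with $\cU_\eta$ in place of $\cU$. Thus $\FDP\le\FDP_\eta$, with equality if $A$ has no singular value in $(0,\eta)$.

\section{Background and Assumptions}\label{sec:ass}

FDR control rests on one assumption.

\begin{assumption}\label{ass:main}
The matrix $X$, with mean $A$, satisfies the following for known $a,\sigma>0$.
\begin{itemize}
\item[] (\textbf{Independence}) The entries of $X$ are independent, or $X$ is symmetric and its entries on and above the diagonal are independent.
\item[] (\textbf{Moments}) For all $i,j$ we have $|A_{ij}|\le a$ and $\Var X_{ij}\le\sigma^2$.
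\end{itemize}
We write $\cP(a,\sigma)$ for the set of such laws.
\end{assumption}

In the symmetric case, the positions $(i,j)$ and $(j,i)$ go to the same fold. A random signal is handled by conditioning on it. Missing data need no separate treatment: if each entry is observed independently with probability $p$ and the others are set to zero, the mean is multiplied by $p$ and its column space does not change. The same holds for unknown positive probabilities that vary across columns. The base estimator may use the pattern of missing entries in $F_0$ and any independent side information.

The ratio $a/\sigma$ is small in the usual high-dimensional regimes. It is $O(\log d/\sqrt d)$ in the fixed-rank model of \cite{DC} with Haar singular vectors. It is $\sqrt p$ for bounded ratings sampled at rate $p$ and for graphs with edge probabilities at most $p$.

Our power bound involves one further parameter.

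\begin{definition}
A law in $\cP(a,\sigma)$ has \emph{tail index} $\lambda\ge1$ if, with $u=\lambda\sigma\sqrt{d/\log d}$, we have $\EE(|X_{ij}|-u)_+\le\lambda\sigma/\sqrt d$ for all $i,j$.
\end{definition}

The index is $1$ if $|X_{ij}|\le\sigma\sqrt{d/\log d}$. It is also $1$ for large $d$ if $\EE|X_{ij}/\sigma|^{2+c}$ stays bounded for some $c>0$. If $a\le\sigma$ and $d\ge3$, \emph{every} law in $\cP(a,\sigma)$ has tail index $(\log d)^{1/4}$, because $(x-u)_+\le x^2/(4u)$.

\section{Main Results}\label{sec:main}

\subsection{Guarantees for FDR Control}

\begin{theorem}[\textbf{FDR control}]\label{thm:valid}
Suppose that Assumption~\ref{ass:main} holds. For any base estimator, any choice of witnesses in Step 3 and any values of the parameters, Algorithm~\ref{alg:main} satisfies
\[
\mathbb P\big(\FDP(\cS_j)\le\Fb_j\text{ for all }j\big)\ge1-2\delta\qquad\text{and}\qquad\FDR(\widehat\cS)\le\alpha .
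\]
\end{theorem}

If each $X_{ij}-A_{ij}$ has a symmetric distribution, no variance bound is needed: one may use $a+\max|X_{ij}|$ in place of $\sigma$ in Step 4. Indeed, conditionally on the magnitudes $|X_{ij}-A_{ij}|$, Assumption~\ref{ass:main} holds with their maximum as $\sigma$, and $\Fb_j$ increases with $\sigma$.

To state the power guarantee, let $\zeta$ be a small number and put $\ell=\log(1/\zeta)$. We use Algorithm~\ref{alg:witness} with
\begin{equation}\label{eq:tuning}
\varepsilon=\frac1\ell,\quad\delta=\sqrt\zeta,\quad t=\Big\lfloor\frac{\ell}{100\log\ell}\Big\rfloor,\quad\rho=C_0\lambda\sigma\sqrt d,\quad B=\frac{[X]_u\circ\one_{F_0}}{1-\varepsilon}.
\end{equation}
Here $[X]_u$ clips the entries to $[-u,u]$ with $u=\lambda\sigma\sqrt{d/\log d}$, and $C_0\ge1$ is a universal constant.

\begin{theorem}[\textbf{Oracle power}]\label{thm:power}
There are universal constants $C,\zeta_0>0$ with the following property. Suppose that Assumption~\ref{ass:main} holds with tail index $\lambda$, and that $a\le\zeta\sigma$ and $K\le\zeta d$ for some $\zeta\le\zeta_0$. Use the choices \eqref{eq:tuning}, fix $\eta>0$, and set
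\[
\Delta=C\,\frac{\log\ell}{\ell}\Big(1+\frac{\lambda\sigma\sqrt d}{\eta}\Big).
\]
For each $j$, with probability at least $1-5\zeta^{1/10}$, we have $\FDP(\cS_j)\le\Fb_j$ and $\min\{\Fb_j,1\}\le\FDP_\eta(\cS_j)+\Delta$. Moreover, with probability at least $1-5\zeta^{1/10}$,
\begin{equation}\label{eq:oracle}
\dim\widehat\cS\ \ge\ \max\{\dim\cS_j\mid\FDP_\eta(\cS_j)\le\alpha-\Delta\},
\end{equation}
where the maximum of the empty set is zero.
\end{theorem}

Suppose that the nonzero singular values of $A$ are at least $\eta=c\sigma\sqrt d$, that $\lambda=1$ and that $\zeta\to0$. Then $\varepsilon\to0$, $\Delta\to0$ and $\FDP_\eta=\FDP$, so the procedure matches the oracle at level $\alpha-o(1)$. If $\zeta$ is a negative power of $d$, it is enough that
\begin{equation}\label{eq:resolution}
\eta\gg\lambda\,\sigma\sqrt d\;\frac{\log\log d}{\log d}.
\end{equation}
The right side is $o(\sigma\sqrt d)$ even for $\lambda=(\log d)^{1/4}$, so in this case finite variances suffice. Weaker components never affect validity, and \eqref{eq:oracle} simply gives no credit for them. The bound $K\le\zeta d$ is mild, since $\dim\cU_\eta\le\zeta^2d\cdot\sigma^2d/\eta^2$.

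The constants in \eqref{eq:tuning} are chosen for the proof, and the rate $\Delta$ is slow. It has to account for components whose row space the base estimator does not find. When the base estimator does find the row space, a simpler witness gives a much faster rate.

\begin{proposition}[\textbf{Fast rate}]\label{prop:fast}
Suppose that Assumption~\ref{ass:main} holds and that the base estimator also returns $\widehat V\in\R^{m\times s}$ with orthonormal columns. Take $t=1$ and
\[
W_j=\widehat V\big((Y_1\widehat V)^\top Y_2\widehat V\big)^{-1}(Y_1\widehat V)^\top Q_j,
\]
with $W_j=0$ if the inverse does not exist. Let $c>0$ and $\zeta=a/\sigma+d^{-1/2}$. There is a constant $C$, depending only on $K,s,\varepsilon,\delta,c$, such that the following holds if $\zeta\le1/C$. Outside an event of probability $3\delta$, the inequality $s_s(A\widehat V)\ge c\sigma\sqrt d$ implies
\[
\Fb_j\le\|P_{\col(A\widehat V)^\perp}Q_j\|_F^2+C\zeta\qquad\text{for all }j.
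\]
If also $\rank A=s$, the first term on the right equals $\FDP(\cS_j)$.
\end{proposition}

\subsection{Limits of FDR Control}

The next result shows that the hypotheses of Theorem~\ref{thm:power} are close to necessary. It concerns the simplest base estimator, which proposes one fixed line.

\begin{theorem}[\textbf{Lower bounds}]\label{thm:lower}
Let $n=m=d\to\infty$ and let $\cS_0$ be the line spanned by the all-ones vector. Consider any randomized procedure whose FDR is at most $\alpha$ for all laws in $\cP(a,\sigma)$.
\begin{enumerate}
\item[(a)] Let $a\le2\sigma$ and fix $J\in\mathbb N$. There is a law in $\cP(a,\sigma)$ with $\cU=\cS_0$ and $s_1(A)=a\sqrt{Jd}/2$ under which the procedure outputs $\cS_0$ with probability at most $(J+1)\alpha+o(1)$.
\item[(b)] Let $a\ge\sigma d^{-1/3}$ and fix $\epsilon\in(0,1)$. There is $c>0$ such that, for large $d$, some law in $\cP(a,\sigma)$ has the following properties. The noise is i.i.d.\ Gaussian, $\rank A=O(\log d)$, all nonzero singular values of $A$ are at least $c\sigma\sqrt d/\log d$, and $\FDP(\cS_0)\le\epsilon$. Yet the procedure outputs $\cS_0$ with probability at most $\alpha/(1-\epsilon)+o(1)$.
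\end{enumerate}
\end{theorem}

The oracle always selects $\cS_0$ in (a), and also in (b) if $\epsilon\le\alpha$. By (a), if $a/\sigma$ stays bounded away from zero, then for small $\alpha$ no valid procedure matches the oracle, even for a rank-one signal at any fixed multiple of the noise level. By (b), condition \eqref{eq:resolution} with $\lambda=1$ is optimal up to the factor $\log\log d$.

\subsection{Models satisfying Assumption~\ref{ass:main}}

\begin{corollary}[\textbf{Matrix completion}]\label{cor:mc}
Consider a matrix with independent entries in $[-1,1]$ and mean $\Theta$, and reveal each entry independently with probability $p$. Let $X$ be the zero-filled matrix, and take $a=p$ and $\sigma=\sqrt p$. Algorithm~\ref{alg:main} has FDR at most $\alpha$ for all $n,m,p$ and $\Theta$.

Suppose further that $p\to0$, that $K\le\sqrt p\,d$, and that the nonzero singular values of $\Theta$ are at least $c\sqrt{d/p}$ for a fixed $c>0$. Use \eqref{eq:tuning} with $\zeta=\sqrt p$, taking $\lambda=1$ if $pd\ge\log d$ and $\lambda=(\log d)^{1/4}$ otherwise. Then, for every fixed $\alpha'<\alpha$, with probability tending to one,
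\[
\dim\widehat\cS\ge\max\{\dim\cS_j\mid\FDP(\cS_j)\le\alpha'\}.
\]
\end{corollary}

The entries in $F_0$ are a sample of the same matrix at rate $(1-o(1))p$. So whatever an estimator achieves at that rate, even one tailored to the true noise distribution and a prior on $\Theta$, can be achieved with guaranteed FDR control at rate $p$. The corollary allows $pd$ to stay bounded. In that regime consistent recovery is impossible, but estimators with nontrivial overlap are known \cite{BCN}.

The same statement holds, with the same proof, for a graph with independent edges whose probabilities $A_{ij}$ are at most $p$ and whose nonzero singular values $s_i(A)$ are at least $c\sqrt{pd}$. If loops are not observed, one adds $a$ to $\beta$, since erasing the diagonal changes $A$ by at most $a$ in norm. In a stochastic block model with a nonsingular connectivity matrix, $\cU$ is spanned by the indicators of the communities $C_j$. The span of the indicators of estimated communities $\widehat C_1,\dots,\widehat C_k$ then has
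\[
\FDP=1-\frac1k\sum_{i,j}\frac{|\widehat C_i\cap C_j|^2}{|\widehat C_i|\,|C_j|}.
\]
We thus obtain a valid and consistent confidence bound on the error of any community detection algorithm, from a single graph of bounded average degree.

Finally, holding out entries costs nothing asymptotically compared with PCA on the full matrix. Let $\widehat\cU_k$ and $\cS_k$ be the leading $k$-dimensional left singular subspaces of $X$ and of $X\circ\one_{F_0}$.

\begin{corollary}[\textbf{PCA}]\label{cor:pca}
Let $X$ have independent entries with $\EE X_{ij}^4=O(\sigma^4)$ and $a\le\sigma d^{-1/4}$. Use the candidates $\cS_1,\dots,\cS_K$ with $K\le d^{3/4}$, and use \eqref{eq:tuning} with $\zeta=d^{-1/4}$ and $\lambda=1$. Fix $j\le k\le K$ and $c>0$, and put $\eta=c\sigma\sqrt d$. Suppose that, with probability tending to one,
\[
s_j(X)-s_{j+1}(X)\ge\eta\qquad\text{and}\qquad 1-\tfrac1k\tr(P_{\widehat\cU_j}P_{\cU_\eta})\le\alpha-c .
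\]
Then $\dim\widehat\cS\ge k$ with probability tending to one.
\end{corollary}

In the rectangular model of \cite{DC} with i.i.d.\ noise and distinct spikes, take $j$ to be the smaller of $k$ and the number of spikes above the detection threshold. By \cite{BGN}, the hypotheses then hold whenever the limiting FDR bound of \cite{DC} at $k$ is below $\alpha$.

\section{Extension to Independent Samples}\label{sec:samples}

Independence of the entries is used only to form the folds and the pilot. If the data consist of independent samples, the entries within a sample may be dependent and no bound on $|A_{ij}|$ is needed.

\begin{assumption}\label{ass:samples}
The matrices $X_1,\dots,X_N\in\R^{n\times m}$ satisfy the following for a known $\sigma>0$.
\begin{itemize}
\item[] (\textbf{Independence}) They are independent, and each has mean $A$.
\item[] (\textbf{Variance}) $\Var\ip{X_i}{G}\le N\sigma^2\|G\|_F^2$ for all $i$ and all $G\in\R^{n\times m}$.
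\end{itemize}
\end{assumption}

Examples include trace regression with an isotropic design and bounded responses, matrix completion with replacement, and the cross-covariance matrices $X_i=x_iy_i^\top$ of centered Gaussian vectors. We modify Algorithm~\ref{alg:main} as follows. Assuming $\gamma N\ge1$, let $Y_1,\dots,Y_L$ be averages over disjoint groups of $\lfloor\gamma N\rfloor$ samples, let $F_0$ consist of the remaining samples, and set $\beta=0$.

\begin{theorem}[\textbf{Independent samples}]\label{thm:samples}
Under Assumption~\ref{ass:samples}, the conclusions of Theorem~\ref{thm:valid} hold for every $A$. Suppose further that $\rank A\le\zeta^2d$ and $K\le\zeta d$ with $\zeta\le\zeta_0$. Choose $\varepsilon,\delta,t$ as in \eqref{eq:tuning}, and let $B$ be any pilot with $\mathbb P(\|B-A\|>\rho)\le\zeta$, where $\rho\ge\sigma\sqrt d$. Then the conclusions of Theorem~\ref{thm:power} hold with $\rho$ in place of $\lambda\sigma\sqrt d$.
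\end{theorem}

\section{Proofs}\label{sec:proofs}

Let $\cG$ be the $\sigma$-field generated by the fold assignment, the data in $F_0$ and any other input of the base estimator. The candidates and the pilot are $\cG$-measurable. Put $A_l=\EE[Y_l\mid\cG]$, $N_l=Y_l-A_l$ and $\cE=\{\max_l\|A_l-A\|\le\beta\}\in\cG$.

\subsection{Proof of Theorem~\ref{thm:valid}}

The first lemma collects everything that we use about the folds.

\begin{lemma}\label{lem:folds}
Under either assumption, $\mathbb P(\cE)\ge1-\delta$. Given $\cG$, the matrices $Y_1,\dots,Y_L$ are independent and $\Var(\ip{N_l}{G}\mid\cG)\le\tau^2\|G\|_F^2$ for every fixed $G$. Consequently, for fixed $G_1,G_2$,
\begin{equation}\label{eq:cov}
\EE\big[\|G_1N_lG_2\|_F^2\mid\cG\big]\le\tau^2\|G_1\|_F^2\|G_2\|_F^2 .
\end{equation}
\end{lemma}

\begin{proof}
Under Assumption~\ref{ass:samples} we have $A_l=A$, and the variance is at most $N\sigma^2\|G\|_F^2/\lfloor\gamma N\rfloor\le\tau^2\|G\|_F^2$. Under Assumption~\ref{ass:main}, different folds use disjoint sets of independent entries, and each entry of $Y_l$ has conditional variance at most $\sigma^2/\gamma^2$. The factor $2$ in $\tau^2$ covers the symmetric case. Applying the variance bound to each entry of $G_1N_lG_2$ gives \eqref{eq:cov}.

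It remains to bound $A_l-A=A\circ(\gamma^{-1}\one_{F_l}-1)$ under Assumption~\ref{ass:main}. For unit vectors $x,y$, the quantity $x^\top(A_l-A)y$ is a sum of independent centered variables whose squared ranges add up to at most $2a^2/\gamma^2$. By Hoeffding's inequality, it exceeds $\beta/2$ with probability at most $\exp(-\beta^2\gamma^2/4a^2)=e^{-5d}\delta/L$. The operator norm is at most twice the maximum over $\frac14$-nets of the two unit spheres, and there are such nets with at most $9^{n+m}\le e^{5d}$ pairs. A union bound over the pairs and over $l$ finishes the proof.
\end{proof}

\begin{proposition}\label{prop:cert}
Let $x_j=\|Q_j-AW_j\|_F$. With probability at least $1-2\delta$, the event $\cE$ holds and, for all $j$,
\begin{equation}\label{eq:sandwich}
x_j\le\sqrt{\Fb_j}\le g_j+\sqrt{(x_j+g_j)^2+2g_j^2+2h_j}\le x_j+4g_j+2\sqrt{h_j}.
\end{equation}
\end{proposition}

\begin{proof}
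Condition on $\cG$ and on $Y_1,\dots,Y_{L-2}$, and suppose that $\cE$ holds. Fix $j$, drop it from the notation, and put $\omega=\|W\|_F$. The matrices $R=Q-A_{L-1}W$ and $R'=Q-A_LW$ are both within $\beta\omega$ of $Q-AW$ in Frobenius norm. Hence
\[
|\ip R{R'}-x^2|\le2\beta\omega x+\beta^2\omega^2 .
\]
Next,
\[
T-\ip R{R'}=-\ip{N_{L-1}W}{R'}-\ip R{N_LW}+\ip{N_{L-1}W}{N_LW}.
\]
These three terms are centered and uncorrelated. By Lemma~\ref{lem:folds}, each of the first two has variance at most $\tau^2\omega^2(x+\beta\omega)^2$. Conditioning on $N_L$ and then using \eqref{eq:cov}, the third has variance at most $\tau^2\EE\|N_LWW^\top\|_F^2\le n\tau^4\omega^4$. By Chebyshev's inequality, with probability at least $1-\delta/K$,
\[
|T-x^2|\le2\beta\omega x+\beta^2\omega^2+\kappa\big(\sqrt2\,\tau\omega(x+\beta\omega)+\sqrt n\,\tau^2\omega^2\big)\le2gx+g^2+h .
\]
This says that $(x-g)^2\le T+2g^2+h\le(x+g)^2+2g^2+2h$, which gives \eqref{eq:sandwich}. Now take a union bound over $j$ and add the probability that $\cE$ fails.
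\end{proof}

The columns of $AW_j$ lie in $\cU$, so $\FDP(\cS_j)=\|P_{\cU^\perp}Q_j\|_F^2\le x_j^2$. The first claim of the theorem follows from \eqref{eq:sandwich}. If $\alpha<2\delta$, the output is $\{0\}$. Otherwise $\FDP(\widehat\cS)\le\alpha-2\delta$ with probability at least $1-2\delta$. Since the FDP never exceeds one, $\FDR(\widehat\cS)\le\alpha$. The argument applies under either assumption. \hfill$\square$

\subsection{Proof of Theorems~\ref{thm:power} and~\ref{thm:samples}}

We first analyze Algorithm~\ref{alg:witness} without noise, then bound the effect of the noise, and finally insert the parameters. Write $\tn Z=(\EE[\|Z\|_F^2\mid\cG])^{1/2}$.

\begin{lemma}\label{lem:fejer}
Let $D\ge3$ be an integer and $\phi\in(0,\pi/2]$. Then
\[
\Big(\frac{\sin D\phi}{D\sin\phi}\Big)^2\le\frac1{1+\frac13(D^2-1)\sin^2\phi}.
\]
\end{lemma}

\begin{proof}
It suffices to show that $f(\phi)=D^2\csc^2(D\phi)-\csc^2\phi$ is at least $(D^2-1)/3$. A standard identity gives $f(\phi)=\sum_{i=1}^{D-1}\csc^2(\phi+i\pi/D)$. So $f$ is even and convex on $(-\pi/D,\pi/D)$, and on this interval $f\ge f(0)=(D^2-1)/3$. On $[\pi/D,\pi/2]$ we have $f\ge D^2-\csc^2(\pi/D)\ge3D^2/4$.
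\end{proof}

\begin{proposition}\label{prop:witness}
Suppose that $\beta\le\rho$, and work on the event $\cE\cap\{\|B-A\|\le\rho\}$. Let $Q$ be the rescaled basis of a $\cG$-measurable subspace $\cS$. Let $W$ be the output of Algorithm~\ref{alg:witness}, and let $W^\star$ be its output when every $Y_l$ is replaced by $A$. Define
\[
\Lambda=2+\frac{\tau\sqrt d}\rho,\qquad\Gamma=8\Lambda^2,\qquad r_\rho=\min\Big\{\rank A,\frac{\|A\|_F^2}{\rho^2}\Big\},\qquad\chi=\frac{\beta+\tau\sqrt{r_\rho}}\rho .
\]
Then, for every $\eta>0$,
\begin{gather}
\|Q-AW^\star\|_F\le\sqrt{\FDP_\eta(\cS)}+\frac3t\Big(1+\frac\rho\eta\Big),\label{eq:approx}\\
\tn W\le\Gamma^t/\rho,\qquad\tn{A(W-W^\star)}\le\chi\Gamma^t.\label{eq:noise}
\end{gather}
\end{proposition}

\begin{proof}
Since $\|B-A\|\le\rho$, we have
\begin{equation}\label{eq:precond}
A^\top A\preceq M^{-1}\preceq4A^\top A+6\rho^2I,\qquad\|M^{1/2}\|\le1/\rho .
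\end{equation}
Put $\tilde A=AM^{1/2}$ and $H=\tilde A\tilde A^\top$. Then $\|\tilde A\|\le1$, $0\preceq H\preceq I$ and $\|\tilde A\|_F^2\le r_\rho$.

\textbf{Step 1: The noiseless iteration.} Let $Z_s^\star$ be the noiseless iterates and set $R_s=(2s+1)Q-AZ_s^\star$. The recursion becomes
\[
R_{s+1}=(2I-4H)R_s-R_{s-1},\qquad R_{-1}=-Q,\quad R_0=Q .
\]
With $\sin^2\phi$ in place of $H$, this recursion is solved by $\sin((2s+1)\phi)/\sin\phi$. Thus $Q-AW^\star=\psi(H)Q$, where $\psi$ is the polynomial with $\psi(\sin^2\phi)=\sin(D\phi)/(D\sin\phi)$ and $D=2t+1$. Put $\nu=(D^2-1)/3\ge4t^2/3$. Lemma~\ref{lem:fejer} gives $\psi(H)^2\preceq(I+\nu H)^{-1}$. By the variational formula for ridge regression,
\[
\|Q-AW^\star\|_F^2\le\ip Q{(I+\nu AMA^\top)^{-1}Q}=\min_V\Big\{\|Q-AV\|_F^2+\frac{\ip V{M^{-1}V}}\nu\Big\}.
\]
Choose $V=A^+P_{\cU_\eta}Q$. Then $\|Q-AV\|_F^2=\FDP_\eta(\cS)$, $\|AV\|_F\le1$ and $\|V\|_F\le1/\eta$. By \eqref{eq:precond}, the minimum is at most $\FDP_\eta(\cS)+(4+6\rho^2/\eta^2)/\nu$. This proves \eqref{eq:approx}.

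\textbf{Step 2: The size of the iterates.} Put $\tilde Y_l=Y_lM^{1/2}$ and $y_s=M^{-1/2}Z_s$, so that
\[
y_{s+1}=2y_s-y_{s-1}+4\tilde Y_{2s+1}^\top G_s,\qquad G_s=(2s+1)Q-\tilde Y_{2s+2}\,y_s .
\]
Given $\cG$, the matrix $y_s$ is independent of $Y_{2s+2}$, and $G_s$ is independent of $Y_{2s+1}$. Write $\tilde Y_l-\tilde A=(A_l-A)M^{1/2}+N_lM^{1/2}$. For any $Z$ of compatible size that is conditionally independent of $Y_l$, the bound \eqref{eq:cov} gives
\begin{align}
\tn{\tilde Y_lZ}&\le\Lambda\tn Z,&\tn{\tilde Y_l^\top Z}&\le\Lambda\tn Z,\label{eq:big}\\
\tn{\tilde A^\top(\tilde Y_l-\tilde A)Z}&\le\chi\tn Z,&\tn{\tilde A(\tilde Y_l-\tilde A)^\top Z}&\le\chi\tn Z.\label{eq:small}
\end{align}
We claim that $\tn{y_s}\le\Gamma^s$. This holds for $s=-1,0$. If it holds up to $s\ge0$, then $\tn{G_s}\le(1+\Lambda)\Gamma^s$, because $2s+1\le\Gamma^s$. Since $\Lambda\ge2$,
\[
\tn{y_{s+1}}\le(3+4\Lambda+4\Lambda^2)\Gamma^s\le\Gamma^{s+1}.
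\]
The claim follows, and it gives the first bound in \eqref{eq:noise}.

\textbf{Step 3: The error seen by $A$.} Put $e_s=A(Z_s-Z_s^\star)$. Subtracting the two recursions gives
\[
e_{s+1}=(2I-4H)e_s-e_{s-1}+4\xi_s,\qquad\xi_s=\tilde A(\tilde Y_{2s+1}-\tilde A)^\top G_s-\tilde A\tilde A^\top(\tilde Y_{2s+2}-\tilde A)y_s .
\]
By \eqref{eq:small} and Step 2, $\tn{\xi_s}\le\chi(2+\Lambda)\Gamma^s\le2\chi\Lambda\Gamma^s$. We have $e_{-1}=e_0=0$, $\|2I-4H\|\le2$ and $3+8\Lambda\le\Gamma$. Induction therefore gives $\tn{e_s}\le\chi\Gamma^s$, which is the second bound in \eqref{eq:noise}.
\end{proof}

We now prove both theorems. Throughout, $\zeta_0$ is taken sufficiently small. Note that $d\ge1/\zeta$, because $1\le K\le\zeta d$.

\textbf{The pilot.} In Theorem~\ref{thm:power}, the entries of $B$ are independent, up to symmetry. The tail condition gives $|\EE B_{ij}-A_{ij}|\le\lambda\sigma/\sqrt d$, so $\|\EE B-A\|\le\lambda\sigma\sqrt d$. The entries of $B-\EE B$ have variance at most $4\sigma^2$ and are bounded by $3u$. By Fact~\ref{fact:bvh}, $\|B-A\|\le\rho$ with probability at least $1-1/d\ge1-\zeta$, for a universal $C_0$. In Theorem~\ref{thm:samples} this is a hypothesis.

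\textbf{The parameters.} In both theorems $\rho\ge\sigma\sqrt d$ and $r_\rho\le\zeta^2d$. In Theorem~\ref{thm:power}, the latter follows from $\|A\|_F\le ad$. Also $L\le\ell$, $\gamma\ge\ell^{-2}$ and $\log(L/\delta)\le d$. Therefore
\[
\beta/\rho\le5\ell^2\zeta\le1,\qquad\tau\sqrt d/\rho\le\sqrt2\,\ell^2,\qquad\chi\le7\ell^2\zeta,\qquad\kappa\le\zeta^{1/4}\sqrt d .
\]
It follows that $\Gamma\le32\ell^4\le\ell^5$, and so $\Gamma^t\le\zeta^{-1/20}$.

\textbf{Conclusion.} Let $j$ be any $\cG$-measurable index. Apply Markov's inequality to the two bounds in \eqref{eq:noise}. Outside a further event of probability $2\zeta^{1/10}$,
\[
\|W_j\|_F\le\zeta^{-1/10}/\rho,\qquad\|A(W_j-W_j^\star)\|_F\le7\ell^2\zeta^{9/10}.
\]
Then $g_j\le7\ell^2\zeta^{3/20}$ and $h_j\le2\ell^4\zeta^{1/20}$. Combining these bounds with \eqref{eq:sandwich} and \eqref{eq:approx} gives
\[
\sqrt{\Fb_j}\le\sqrt{\FDP_\eta(\cS_j)}+\Delta',\qquad\Delta'=\frac3t\Big(1+\frac\rho\eta\Big)+O(\ell^2\zeta^{1/40}).
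\]
The total failure probability is at most $2\delta+\zeta+2\zeta^{1/10}\le5\zeta^{1/10}$. Choose $C$ so that $\Delta\ge3\Delta'+2\delta$. If $\Delta\ge1$, the upper bound on $\min\{\Fb_j,1\}$ and \eqref{eq:oracle} are trivial. Otherwise, squaring gives $\Fb_j\le\FDP_\eta(\cS_j)+\Delta-2\delta$. With Proposition~\ref{prop:cert}, this proves the first assertion. For \eqref{eq:oracle}, let $j$ attain the maximum there, if the set is nonempty. This index is $\cG$-measurable, and the last inequality shows that $\Fb_j\le\alpha-2\delta$. \hfill$\square$

\subsection{Proof of Proposition~\ref{prop:fast}}

Work on $\cE\cap\{s_s(A\widehat V)\ge c\sigma\sqrt d\}\in\cG$. Implicit constants depend only on $K,s,\varepsilon,\delta,c$. Write $A\widehat V=UD$, where $U$ has orthonormal columns and $\|D^{-1}\|\le1/(c\sigma\sqrt d)$. Set $E_l=(Y_l-A)\widehat VD^{-1}$. Then
\[
W_j=\widehat VD^{-1}C_j,\qquad AW_j=UC_j,\qquad C_j=\big((U+E_1)^\top(U+E_2)\big)^{-1}(U+E_1)^\top Q_j .
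\]
By \eqref{eq:cov}, we have $\tn{E_l}=O(1)$, and $\tn{E_l^\top G}=O(\zeta)\tn G$ for any $G$ that is conditionally independent of $Y_l$. So with conditional probability at least $1-\delta$, the matrices $E_1^\top U$, $E_2^\top U$, $E_1^\top E_2$ and $E_1^\top Q_j$ all have Frobenius norm $O(\zeta)$. For small $\zeta$ the inverse then exists, and $\|C_j-U^\top Q_j\|_F=O(\zeta)$. Hence $x_j^2=\|(I-UU^\top)Q_j\|_F^2+O(\zeta^2)$ and $g_j,h_j=O(\zeta)$. The middle bound in \eqref{eq:sandwich} gives $\Fb_j\le x_j^2+O(\zeta)$. \hfill$\square$

\subsection{Proof of Theorem~\ref{thm:lower}}

Let $q$ be the unit vector $d^{-1/2}(1,\dots,1)^\top$, which spans $\cS_0$.

\paragraph{Part (a).} Let the first $J$ columns of $X$ have independent entries that are uniform on $\{0,a\}$, and let the other columns vanish. This law lies in $\cP(a,\sigma)$ and its mean has the stated properties.

For each realization $x$, the point mass at $x$ also lies in $\cP(a,\sigma)$, and its mean is $x$. Given the data $x$, the procedure therefore outputs $\cS_0$ with probability at most $\alpha/\|P_{\col(x)^\perp}q\|^2$. The nonzero columns of $X$ are proportional to $q+z_1,\dots,q+z_J$, where the $z_i$ have independent entries $\pm d^{-1/2}$. The Gram matrix of $q,z_1,\dots,z_J$ converges in probability to the identity, so $\|P_{\col(X)^\perp}q\|^2\to1/(J+1)$. Averaging over $X$ proves the claim.

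\paragraph{Part (b).} Rescale so that $\sigma=1$. We construct two priors on $A$ that give almost the same law to $X$. Under the first, $\FDP(\cS_0)\le\epsilon$, and under the second, $\FDP(\cS_0)\ge1-\epsilon$.

\textbf{Step 1: Matching moments.} Let $J=\lceil\log d\rceil$, $\bar\theta=1/36$ and $\theta_0=c_1^2/J^2$, with $c_1>0$ to be chosen. Consider the nodes
\[
\theta_i=\theta_0+(\bar\theta-\theta_0)\sin^2(i\pi/2J),\qquad i=0,\dots,J .
\]
Let $w_i$ be the Lagrange weights for which $f(0)=\sum_iw_if(\theta_i)$ for every polynomial $f$ of degree at most $J$. Then $\sum_iw_i=1$, $\sum_iw_i\theta_i^k=0$ for $1\le k\le J$, and $w_i$ has sign $(-1)^i$. The Chebyshev polynomial of degree $J$, transplanted to $[\theta_0,\bar\theta]$, takes the value $(-1)^i$ at $\theta_i$. Evaluating it at zero gives
\[
\sum_i|w_i|=\cosh\Big(2J\operatorname{artanh}\sqrt{\theta_0/\bar\theta}\Big)\longrightarrow\cosh(12c_1).
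\]
Put $\mu_i=(2/\epsilon)(w_i)_+$ and $\mu_i'=(2/\epsilon)(-w_i)_+$, and write $|\mu|=\sum_i\mu_i$. For small enough $c_1=c_1(\epsilon)$ and large $d$,
\begin{equation}\label{eq:match}
2/\epsilon\le|\mu|=O(1),\qquad|\mu'|\le\epsilon/2,\qquad\sum_i\mu_i\theta_i^k=\sum_i\mu_i'\theta_i^k\quad(1\le k\le J).
\end{equation}

\textbf{Step 2: The priors.} Let $O\in\R^{d\times(d-1)}$ have orthonormal columns spanning $q^\perp$, and let $D=\operatorname{diag}(\sqrt{\theta_i/d})$. For $U\in\R^{(d-1)\times(J+1)}$ and $V\in\R^{d\times(J+1)}$, put $A_0=UDV^\top$. Let $\Omega$ be the compact set of pairs $(U,V)$ such that the eigenvalues of $U^\top U$ and $V^\top V$ lie in $[d/2,2d]$ and all entries of $OU$ and $V$ are at most $\log d$ in absolute value. Draw $(U,V)$ with density proportional to
\begin{equation}\label{eq:prior}
\one_\Omega(U,V)\exp\tfrac12\big(\|A_0\|_F^2-\|U\|_F^2-\|V\|_F^2\big).
\end{equation}
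The first prior is the law of
\[
A=(qb^\top+OUD)V^\top,\qquad b_i=\sqrt{\theta_i\mu_i},
\]
and the second uses $\mu'$ in place of $\mu$. In both cases $X-A$ has i.i.d.\ standard Gaussian entries.

On $\Omega$, the entries of $A$ are $O(\log^3d/\sqrt d)$, so these laws lie in $\cP(a,1)$ for large $d$. The matrix $A$ has rank $J+1$, and its nonzero singular values are at least $\sqrt{\theta_0d}/2=c_1\sqrt d/(2J)$. Since $V$ has full column rank,
\[
\FDP(\cS_0)=\min_y\big\{(1-b^\top y)^2+\|UDy\|^2\big\}=\frac1{1+b^\top(DU^\top UD)^{-1}b}\in\Big[\frac1{1+2|\mu|},\frac1{1+|\mu|/2}\Big].
\]
By \eqref{eq:match}, this is at most $\epsilon$ under the first prior and at least $1-\epsilon$ under the second.

\textbf{Step 3: Indistinguishability.} Observing $X$ is equivalent to observing
\[
X_0=O^\top X=A_0+Z\qquad\text{and}\qquad x=X^\top q=Vb+z,
\]
where $Z$ and $z$ are independent and standard Gaussian. The law of $X_0$ is the same under both priors. On $\Omega$ we have $\|A_0\|\le\sqrt d/3$, so $\|X_0\|\le3\sqrt d$ with probability tending to one. Fix such an $X_0$.

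The factor $\exp(\|A_0\|_F^2/2)$ in \eqref{eq:prior} cancels the corresponding factor in the likelihood. The posterior density of $(U,V)$ given $X_0$ is therefore proportional to
\[
\one_\Omega(U,V)\prod_i\exp\Big(-\tfrac12\|u_i\|^2-\tfrac12\|v_i\|^2+\sqrt{\theta_i/d}\;u_i^\top X_0v_i\Big),
\]
where $u_i,v_i$ are the columns of $U,V$. Since $\sqrt{\theta_i/d}\,\|X_0\|\le1/2$, the product defines a centered Gaussian law $\mathsf G$. Under $\mathsf G$ the pairs $(u_i,v_i)$ are independent, and
\[
\operatorname{Cov}(u_i)=(I-\theta_iX_0X_0^\top/d)^{-1},\qquad\operatorname{Cov}(v_i)=(I-\theta_iX_0^\top X_0/d)^{-1}.
\]
These covariances lie between $I$ and $\frac43I$. Hence $U^\top U$ and $V^\top V$ have diagonal means with entries in $[d-1,4d/3]$, and their mean squared Frobenius deviations are $O(J^2d)$. Together with Gaussian tail bounds for the entries, this gives $\mathsf G(\Omega)\to1$ uniformly in $X_0$.

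The posterior is $\mathsf G$ conditioned on $\Omega$. So the conditional law of $x$ given $X_0$ is within $o(1)$ in total variation of
\[
N\big(0,\;I+f_\mu(X_0^\top X_0/d)\big),\qquad f_\mu(y)=\sum_i\frac{\mu_i\theta_i}{1-\theta_iy}.
\]
For $y\in[0,9]$ we have $\theta_iy\le1/4$. Expanding in a geometric series and using \eqref{eq:match} gives $|f_\mu(y)-f_{\mu'}(y)|=O(4^{-J})$. The two covariance matrices both dominate $I$, and they differ by $O(\sqrt d\,4^{-J})=o(1)$ in Frobenius norm. Their Gaussian laws thus have vanishing Kullback--Leibler divergence. By Pinsker's inequality, the two laws of $X$ are within $o(1)$ in total variation.

Under the second prior, FDR control forces the procedure to output $\cS_0$ with probability at most $\alpha/(1-\epsilon)$. Under the first prior this probability is therefore at most $\alpha/(1-\epsilon)+o(1)$, and the same bound holds for some $A$ in its support. \hfill$\square$

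\subsection{Proof of Corollaries~\ref{cor:mc} and~\ref{cor:pca}}

In Corollary~\ref{cor:mc} we have $A=p\Theta$ and $\EE X_{ij}^2\le p$, so Theorem~\ref{thm:valid} applies. The nonzero singular values of $A$ are at least $\eta=c\sigma\sqrt d$, so $\FDP_\eta=\FDP$. If $pd\ge\log d$, then $|X_{ij}|\le1\le\sigma\sqrt{d/\log d}$ and the tail index is $1$. Otherwise $\lambda=(\log d)^{1/4}$ is a tail index and $\ell\ge\frac12\log(d/\log d)$. In both cases $\Delta\to0$, and \eqref{eq:oracle} gives the claim.

In Corollary~\ref{cor:pca}, the matrix $(1-\varepsilon)^{-1}X\circ\one_{F_0}-X$ has independent centered entries, with second moments $O(\varepsilon\sigma^2)$ and fourth moments $O(\varepsilon\sigma^4)$. By Fact~\ref{fact:latala}, its expected norm is $O(\varepsilon^{1/4}\sigma\sqrt d)=o(\eta)$. The gap hypothesis and Wedin's theorem \cite{Wedin} give $\|P_{\cS_j}-P_{\widehat\cU_j}\|\to0$ in probability. Since $\cS_j\subset\cS_k$, we get $\FDP_\eta(\cS_k)\le\alpha-c/2$ with probability tending to one. Now apply \eqref{eq:oracle}. \hfill$\square$

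\section{Future Directions}\label{sec:future}

For matrices with independent entries and small means, certifying a subspace costs asymptotically nothing beyond estimating it. Several questions remain. The factor $\log\log d$ in \eqref{eq:resolution} comes from splitting the held-out entries into many folds, and reusing them along non-backtracking paths might remove it. We have not determined the best resolution for very unbalanced matrices or when $a/\sigma$ decays slowly. Our constants are conservative and we have not evaluated the method numerically; variance bounds that adapt to the data should improve it at moderate sizes. Finally, finite-sample control from a single matrix with unknown correlations among its entries is not addressed here.

\begin{thebibliography}{99}\small
\bibitem{BvH} A.~S. Bandeira and R.~van Handel. Sharp nonasymptotic bounds on the norm of random matrices with independent entries. \emph{Ann. Probab.}, 44, 2016.
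\bibitem{BGN} F.~Benaych-Georges and R.~R. Nadakuditi. The singular values and vectors of low rank perturbations of large rectangular random matrices. \emph{J. Multivariate Anal.}, 111, 2012.
\bibitem{BH} Y.~Benjamini and Y.~Hochberg. Controlling the false discovery rate: a practical and powerful approach to multiple testing. \emph{J. R. Stat. Soc. B}, 57, 1995.
\bibitem{BCN} C.~Bordenave, S.~Coste, and R.~R. Nadakuditi. Detection thresholds in very sparse matrix completion. \emph{Found. Comput. Math.}, 23, 2023.
\bibitem{CKLN} A.~Carpentier, O.~Klopp, M.~L\"offler, and R.~Nickl. Adaptive confidence sets for matrix completion. \emph{Bernoulli}, 24, 2018.
\bibitem{CRRY} F.~Chen, S.~Roch, K.~Rohe, and S.~Yu. Estimating graph dimension with cross-validated eigenvalues. arXiv:2108.03336.
\bibitem{CTT} Y.~Choi, J.~Taylor, and R.~Tibshirani. Selecting the number of principal components: estimation of the true rank of a noisy matrix. \emph{Ann. Statist.}, 45, 2017.
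\bibitem{DC} M.~D\'iaz and V.~Chandrasekaran. Controlling the false discovery rate in subspace selection. arXiv:2404.09142.
\bibitem{GS} J.~J. Goeman and A.~Solari. Multiple testing for exploratory research. \emph{Statist. Sci.}, 26, 2011.
\bibitem{Hanke} M.~Hanke. Accelerated Landweber iterations for the solution of ill-posed equations. \emph{Numer. Math.}, 60, 1991.
\bibitem{KV} W.~Kong and G.~Valiant. Estimating learnability in the sublinear data regime. \emph{NeurIPS}, 2018. arXiv:1805.01626.
\bibitem{Latala} R.~Lata{\l}a. Some estimates of norms of random matrices. \emph{Proc. Amer. Math. Soc.}, 133, 2005.
\bibitem{LLZ} T.~Li, E.~Levina, and J.~Zhu. Network cross-validation by edge sampling. \emph{Biometrika}, 107, 2020.
\bibitem{OP} A.~B. Owen and P.~O. Perry. Bi-cross-validation of the SVD and the nonnegative matrix factorization. \emph{Ann. Appl. Stat.}, 3, 2009.
\bibitem{TSC} A.~Taeb, P.~Shah, and V.~Chandrasekaran. False discovery and its control in low rank estimation. \emph{J. R. Stat. Soc. B}, 82, 2020.
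\bibitem{Wedin} P.-{\AA}. Wedin. Perturbation bounds in connection with singular value decomposition. \emph{BIT}, 12, 1972.
\bibitem{WY} Y.~Wu and P.~Yang. Chebyshev polynomials, moment matching, and optimal estimation of the unseen. \emph{Ann. Statist.}, 47, 2019.
\bibitem{YCF} Y.~Yan, Y.~Chen, and J.~Fan. Inference for heteroskedastic PCA with missing data. \emph{Ann. Statist.}, 52, 2024.
\end{thebibliography}

\appendix
\section{Supplementary Results}

We use two known bounds on the norm of a random matrix. In both, $C$ is a universal constant and $d=\max\{n,m\}\ge2$.

\begin{fact}[Corollary 3.12 and Remark 3.13 in \cite{BvH}]\label{fact:bvh}
Let $Z\in\R^{n\times m}$ have independent centered entries, or be symmetric with independent centered entries on and above the diagonal. If $\EE Z_{ij}^2\le v^2$ and $|Z_{ij}|\le u$, then $\|Z\|\le C(v\sqrt d+u\sqrt{\log d})$ with probability at least $1-1/d$. The rectangular case follows from the symmetric one by dilation.
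\end{fact}

\begin{fact}[Theorem 2 in \cite{Latala}]\label{fact:latala}
If $Z\in\R^{n\times m}$ has independent centered entries, then
\[
\EE\|Z\|\le C\Big(\max_i\Big(\sum_j\EE Z_{ij}^2\Big)^{1/2}+\max_j\Big(\sum_i\EE Z_{ij}^2\Big)^{1/2}+\Big(\sum_{i,j}\EE Z_{ij}^4\Big)^{1/4}\Big).
\]
\end{fact}

\end{document}
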